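\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sworst}{\underline{\sigma}}
\newcommand{\sbest}{\overline{\sigma}}

\title{The Porosity of Networks: Universal Communication\\
Without a Feedback Link or Common Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several terminals share a network whose input-output map changes arbitrarily
from one use to the next and has finite but unknown input memory. They do not
know the maps, share no randomness, and can reach one another only through the
network itself. It is shown that, when the traffic graph is strongly connected,
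a single scheme attains on every such network the rate of the best finite-state
scheme designed for it, and almost surely makes only finitely many errors. This
rate, the \emph{porosity} of the network, is given by a multi-letter formula in
the empirical distribution of the maps. Strong connectivity is necessary:
without it, no scheme guarantees any positive fraction of the finite-state
rate. For memoryless and totally ergodic networks, porosity is Shannon
capacity. For an additive channel with a noiseless return link, it is the
porosity of Misra and Weissman, and that rate remains achievable when the
return link is noisy and unknown.
\end{abstract}

\section{Introduction}

The Lempel--Ziv algorithm needs no model of its source. On every sequence it
compresses as well as the best finite-state machine built for that sequence
\cite{ZL}. Its counterpart in channel coding would be a universal modem, which
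can be connected to an unknown medium and will communicate as fast as any
finite-state equipment built for that medium.

Misra and Weissman \cite{MW} obtained such a result for a binary channel that
adds an individual noise sequence $z^\infty$ to its input. The best
finite-state rate is the porosity $1-\overline{\rho}(z^\infty)$, where
$\overline{\rho}$ is Lempel--Ziv compressibility, and it can be approached
universally. Like the other universal schemes in this line of work, theirs is
given a noiseless feedback link and a source of common randomness. These do a
great deal of work. They let the terminals agree on a code, on a rate, and on
what has been delivered. Two modems at the ends of an unknown wire must reach
these agreements over the wire, before they know how to use it.

This paper removes both resources, together with the restrictions to additive
noise and to two terminals. The main features of the setting are as follows.
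\begin{itemize}
\item \emph{Individual networks.} The noise sequence becomes an arbitrary
sequence of maps from the recent inputs of all terminals to the outputs of all
terminals. The maps may delay signals, mix them, erase them for long periods,
or imitate a legitimate sender.

\item \emph{Traffic in place of feedback.} Messages flow in fixed proportions
along the edges of a directed graph. If the graph is strongly connected, then
any scheme that carries the traffic also provides paths on which its success
can be reported. This turns out to be all the feedback that is needed. One-way
communication is the limit in which the return traffic vanishes.

\item \emph{Porosity.} The optimal rate is an expected minimum of information
densities, one for each edge. The minimum lies inside the expectation, since
all edges must work during the same periods.

\item \emph{Private randomness.} The terminals guess a short key until their
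guesses coincide, and use it to pass a longer one. A challenge and response
prevents the network from planting a false key.
\end{itemize}

In short, porosity is the finite-state capacity of an individual network, and
it is attained by one scheme whose terminals share only a clock.

\section{Related Work}

Shayevitz and Feder \cite{SF} achieve the first-order empirical capacity of an
additive channel with an individual noise sequence. Eswaran et al.\
\cite{ESSG} show that reliable feedback of vanishing rate suffices. Lomnitz and
Feder \cite{LF1} reach $1-\overline{\rho}(z^\infty)$ in competition with block
codes, and Misra and Weissman \cite{MW} enlarge the competing class to
finite-state schemes with feedback. The extension of such comparisons to more
general channels is raised in \cite{LF1}.

The most general earlier results of this kind are those of Lomnitz and Feder
\cite{LFavc,LF2}. They match every iterated block code without feedback on a
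point-to-point channel with fading memory, using reliable feedback and common
randomness. Fading memory is a weaker assumption than the finite input memory
required here. On the other hand, our competitors are interactive, have state
and operate on a network, and our universal scheme has neither resource.
Merhav \cite{Merhav} treats fixed-rate coding for a known set of noise
sequences, with common randomness. Langberg and Sabag \cite{LS} study
competitive rateless coding when no information returns to the sender.

In interactive coding, private coins are known to suffice against an unknown
number of oblivious bit flips \cite{Dani,Aggarwal,FGG}. Those results concern
given binary links and bound the overhead up to constant or logarithmic
factors, whereas the aim here is the exact rate of an arbitrary medium.
Multi-letter capacity formulas for \emph{known} memoryless two-way channels and
networks are due to Shannon \cite{Shannon61} and Kramer \cite{Kramer}.

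Several ideas in the proofs are borrowed. Feige, Koren and Tennenholtz
\cite{FKT} showed how one player who observes its rewards can compete with a
stateful policy. It guesses the policy's state, abandons guesses that perform
badly, and works at a random time scale. We use this method, including their
local repetition argument, for terminals that observe no common reward. Trying
protocols until a safe test reports success is also the principle of
\cite{GJS}. Our decoder is a threshold test in the manner of
\cite{Shannon57,LFgen}. The reduction to short keys is Ahlswede's elimination
technique \cite{Ahlswede}. Its usual last step, sending the key with a fixed
code, is unavailable because our class of channels is symmetrizable \cite{CN}.
The tag function that replaces this step is found by a counting argument like
that for non-malleable codes \cite{DPW}. The impossibility result adapts the
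password channels of \cite{LF1}.

\section{Structure of Paper}

Sec.~\ref{sec:setup} gives the model, Sec.~\ref{sec:porosity} defines porosity,
and Sec.~\ref{sec:results} states the theorems. Sec.~\ref{sec:keyed} builds a
protocol with a shared key, which is used for both the converse
(Sec.~\ref{sec:converse}) and achievability (Sec.~\ref{sec:achievability}).
Sec.~\ref{sec:necessity} shows that strong connectivity is necessary.
Sec.~\ref{sec:examples} evaluates porosity in two cases, and
Sec.~\ref{sec:summary} concludes. Two routine lemmas are proved in the
appendices. Logarithms are binary, $x^+=\max(x,0)$, and $[n]=\{1,\dots,n\}$.

\section{Problem setup}
\label{sec:setup}

There are $K\ge2$ terminals, with finite input and output alphabets $\X$ and
$\Y$ that contain $0$ and $1$. A \emph{network sequence with memory $m$} is a
sequence $f^\infty$ of arbitrary maps $f_t:(\X^K)^{m+1}\to\Y^K$. The vectors of
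inputs and outputs are related by
\[
y_t=f_t(x_{t-m},\dots,x_t),
\]
with $x_t=0$ for $t\le0$. Each terminal chooses its input from its own
messages, its own past outputs, and the randomness available to it.

The maps are fixed in advance. The results therefore apply, by conditioning, to
every random sequence of maps that is independent of the messages and of the
terminals' randomness. Since any stochastic channel is a random map, this
includes arbitrarily varying channels and noise with unrestricted memory.

The \emph{traffic} is a directed graph $E$ on the terminals, without loops, and
integers $b_e\ge0$, not all zero. Messages are divided into \emph{frames}. For
each edge $e=(i,j)$, a frame contains $b_e$ bits that are known to $i$ and
wanted by $j$. We call $b$ \emph{positive} if every $b_e\ge1$. The graph
describes demands only and does not restrict the maps.

\subsection{Finite-state Schemes}

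Finite-state (FS) schemes are considered for positive $b$ and independent
uniform message bits. They may be designed with full knowledge of $f^\infty$,
and they may use common randomness. Two kinds are admitted.

A \emph{streaming scheme} is the network version of the schemes in \cite{MW}.
It has the following components.
\begin{enumerate}
\item An iid finite-valued sequence $\theta_t$, seen by all terminals.
\item For each terminal $i$, a finite-valued state and a pointer $p_i$,
initially zero. The terminal sees a window containing its outgoing bits of
frames $p_i+1,\dots,p_i+\ell$, where $\ell$ is fixed.
\item An input function of the state, the window and $\theta_t$.
\item An update function of these three and the current output. It returns the
next state, a number $\nu\in\{0,\dots,\ell\}$, and estimates of the incoming
bits of frames $p_i+1,\dots,p_i+\nu$. The pointer then advances by $\nu$.
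\end{enumerate}
The pointer keeps a terminal's streams in the prescribed proportion. Pointers
of different terminals need not agree.

A \emph{repetition scheme} repeats one protocol of fixed duration. Each
repetition uses a fresh supply of a fixed number of frames and fresh
finite-valued common randomness. At its end, each terminal releases estimates
for an initial segment of those frames, of a length that it chooses.

\subsection{Performance metrics}

Terminals release their estimates in order and irrevocably. Let $nR_n$ be the
number of frames for which all terminals have released estimates by time $n$.
Let $n\epsilon_n$ be the number of frames for which some terminal has released
a wrong estimate by time $n$. Following \cite{MW}, we use two criteria.

\textbf{Worst-case.} A run worst-case achieves $(R,\epsilon)$ if
$\liminf R_n\ge R$ and $\limsup\epsilon_n\le\epsilon$.

\textbf{Best-case.} It best-case achieves $(R,\epsilon)$ if both inequalities
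hold along some subsequence.

\section{Notions of porosity}
\label{sec:porosity}

Fix positive rational weights $\beta=(\beta_e)$ and a length $k>m$. A
\emph{$k$-block strategy} assigns to the edges independent variables $U_e$,
uniform on finite sets $\U_e$. Each terminal computes its $k$ inputs causally
from its outgoing variables and its outputs, ignoring the first $m$ outputs.
Its \emph{observation} $O_j$ consists of its outgoing variables and its last
$k-m$ outputs. Inputs sent before the block thus play no role.

Draw the $k$ maps from a distribution $\mu$, independently of the $U_e$. For
$e=(i,j)$ set
\[
\iota_e=\log\frac{P(U_e\mid O_j)}{P(U_e)},\qquad\text{and let}\qquad
I_k^\beta(\mu)=\sup_{\text{strategies}}
\E\Big[\min_{e\in E}\frac{\iota_e^+}{\beta_e}\Big].
\]
Let $\hat p^k[f^n]$ be the empirical distribution of the first
$\lfloor n/k\rfloor$ nonoverlapping $k$-blocks of $f^\infty$.

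\begin{definition}
The worst-case and best-case porosities of $f^\infty$ are
\[
\sworst_\beta=\lim_{k\to\infty}\liminf_{n\to\infty}
\frac1k I_k^\beta(\hat p^k[f^n]),\qquad
\sbest_\beta=\lim_{k\to\infty}\limsup_{n\to\infty}
\frac1k I_k^\beta(\hat p^k[f^n]).
\]
If $b$ has zero entries, $\sworst_b$ and $\sbest_b$ are the suprema of these
quantities over positive rational $\beta\ge b$.
\end{definition}

An edge with $b_e=0$ is therefore a control path, which carries no message but
must support some positive rate.

\begin{lemma}
\label{lem:limits}
If $E$ is strongly connected, both limits in $k$ exist.
\end{lemma}

This is proved in Sec.~\ref{sec:converse}. It is often easier to work with a
version of $I_k^\beta$ in which the receivers do not need $\mu$. A \emph{bet}
on $\U_e$ is a nonnegative function $\phi$ on $\U_e$ whose average is at most
one. Let $\psi$ be a strategy together with rules by which each receiver
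selects a bet $\phi_e$ from its observation. For a fixed block of maps define
\[
v_\psi(f^k)=\E\Big[\min_e\frac{(\log\phi_e(U_e))^+}{\beta_e}\Big],
\qquad\text{and let}\qquad J_k^\beta(\mu)=\sup_\psi\E_\mu v_\psi .
\]

\begin{lemma}
\label{lem:bets}
With $\beta_{\min}=\min_e\beta_e$,
\[
0\le v_\psi\le\frac{k\log|\Y|+2}{\beta_{\min}},\qquad
I_k^\beta\le J_k^\beta\le I_k^\beta+\frac{\log(1+|E|)}{\beta_{\min}}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:bets}.
\end{IEEEproof}

\section{Statement of results}
\label{sec:results}

The first two theorems identify porosity as the finite-state capacity.

\begin{theorem}
\label{thm:converse}
Let $E$ be strongly connected, $b$ positive, and $0<\epsilon\le1/2$. If an FS
scheme worst-case achieves $(R,\epsilon)$ on $f^\infty$ with positive
probability, then
\[
(1-2\epsilon)R\le\sworst_b(f^\infty)
+\epsilon\Big(2|E|+1+\log\frac1\epsilon\Big).
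\]
The same holds in the best case, with $\sbest_b$ in place of $\sworst_b$.
\end{theorem}

\begin{theorem}
\label{thm:tight}
Let $E$ be strongly connected and $b$ positive. There are repetition schemes
$\mathcal F^1,\mathcal F^2,\dots$ such that, on every network sequence and for
all large $s$, $\mathcal F^s$ almost surely worst-case achieves
$(\sworst_b-\delta_s,1/s)$ and best-case achieves $(\sbest_b-\delta_s,1/s)$.
Here $\delta_s=\delta_s(f^\infty)\to0$.
\end{theorem}

The main result is that one scheme attains this capacity without common
randomness. As with the Lempel--Ziv algorithm, its memory grows with time.

\begin{theorem}
\label{thm:universal}
Let $E$ be strongly connected. There is a scheme, depending only on $\X$, $\Y$,
$E$ and $b$ and using only private randomness, with the following property. For
every $m$, every network sequence with memory $m$, and every sequence of
frames, almost surely only finitely many estimates are wrong, and
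\[
\liminf_{n\to\infty}R_n\ge\sworst_b(f^\infty),\qquad
\limsup_{n\to\infty}R_n\ge\sbest_b(f^\infty).
\]
Given an upper bound on $m$ and any $\eta>0$, the scheme can be chosen so that,
in addition, the probability of ever making an error is at most $\eta$.
\end{theorem}

The condition on the graph cannot be weakened.

\begin{theorem}
\label{thm:necessity}
Let $b$ be positive, and suppose $E$ is not strongly connected. Take any
scheme, possibly with unbounded memory and common randomness, and any
$\alpha>0$. There is a network sequence on which a streaming FS scheme has rate
$1/(1+\sum_eb_e)$ and makes no errors, while the given scheme, with uniform
messages, worst-case achieves $(\alpha,0)$ with probability less than $\alpha$.
\end{theorem}

For positive $b$, then, a scheme that matches all FS schemes on all network
sequences exists \emph{if and only if} the traffic graph is strongly connected.
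Until Sec.~\ref{sec:necessity} we assume that it is.

\section{A Protocol with a Shared Key}
\label{sec:keyed}

\subsection{Definitions and Lemmas}

FS schemes and block strategies will both be converted into objects of the
following kind.

\begin{definition}
A \emph{probe} $\pi$ of length $k$ has positive weights $\beta\ge b$, finite
sets $\U_e$, a finite-valued random variable $\theta$, and a finite state set
for each terminal. It operates in \emph{cells} of $k$ network uses. In each
cell a terminal is given a fresh common copy of $\theta$ and a symbol
$u_e\in\U_e$ for each outgoing edge. It computes its inputs causally from
these, its state, and its outputs in the cell. It then computes its next state
and a strictly positive bet $\phi_e$ for each incoming edge. The \emph{reward}
of the cell is
\[
r=\min_e\frac{\log\phi_e(u_e)}{\beta_e}.
\]
\end{definition}

Rewards take finitely many values, and no terminal observes them. A
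\emph{starting condition} consists of the $K$ states and the $m$ input vectors
preceding the first cell. For $T$ consecutive maps $f^T$, let $V_\pi(f^T)$ be
the expected total reward of $\lfloor T/k\rfloor$ cells with independent
uniform symbols, maximized over starting conditions. For a finite set $\Pi$ of
probes, let $V_\Pi=\max_{\pi\in\Pi}V_\pi$.

\begin{lemma}
\label{lem:strategies}
For all $m$, $k\ge m+2$ and positive rational $\beta\ge b$, there is a finite
set $\Pi=\Pi(m,k,\beta)$ of probes with the following property. Let $f^\infty$
have memory $m$, and let $Q$ disjoint intervals in $[n]$ cover all but $n_0$ of
its points. Then
\[
\sum_{\text{intervals}}V_\Pi\ \ge\
\frac nk\big(I_k^\beta(\hat p^k[f^n])-C\big)-C_k(Q+n_0+1),
\]
where $C$ depends only on $\beta$ and $\Y$, and $C_k$ depends also on $k$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:strategies}.
\end{IEEEproof}

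\subsection{Construction}

Fix a finite set $\Pi$, a memory bound $m$, and $\delta>0$. We build a protocol
that delivers about $V_\Pi(f^T)$ frames in a block of $T$ uses. Terminal $1$ is
the \emph{leader}, and the others are \emph{followers}. The leader keeps an
\emph{index} $p$, the number of frames known to be delivered, which is
initially at most $T^{\log T}$. Each terminal may also have a \emph{note} of at
most $\log^2T$ bits. Notes are needed only in Sec.~\ref{sec:achievability}.

\textbf{Constants.} Let $G$ be a positive integer such that $|r|\le Gk$ for
every probe in $\Pi$, where $k$ is that probe's length. Let $\gamma\le\delta/8$
be the reciprocal of an integer. A \emph{guess} is a probe in $\Pi$ together
with a starting condition, and $\Gamma$ is the number of guesses. Choose
positive integers $A,D,P,S$ such that
\begin{equation}
\label{eq:constants}
\Big(1-\frac1\Gamma\Big)^A\le\frac\gamma G,\qquad
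\Big(1-\frac{2AG}{\gamma P}\Big)\frac{D}{D+2K+1}\ge1-\frac\gamma G,\qquad
S\ge\frac{dG^2}{\gamma^2},
\end{equation}
where $d=P(D+2K+1)$. None of these depends on $T$. Put
$\tau=\lceil T^{1/4}\rceil$, and let $L_0$ be the largest common multiple of
the probe lengths that does not exceed $\sqrt T$.

\textbf{Time.} The block is cut into \emph{spans} of length $L_0d^S$, and the
remainder is idle. Each span has a scale $j$, uniform on $\{0,\dots,S-1\}$, and
is cut into \emph{slots} of length $L=L_0d^j$. A \emph{round} is $D+2K+1$
slots. A \emph{session} is $P$ rounds, that is, $d$ slots.

\textbf{Key.} A \emph{letter} is a binary string of length at most
$\Lambda=\tau+GT\max_eb_e$. The key contains the following independent items:
\begin{itemize}
\item the scale of each span, and a uniform guess for each round;
\item a copy of $\theta$ for each probe and each of its cells;
\item for each slot, edge $e$, probe $\pi$, and each $w$ that is a letter or
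the special value \emph{blank}, a \emph{codeword} made of one uniform symbol of
$\U_e$ for each cell of $\pi$ in the slot.
\end{itemize}

\textbf{Sending letters.} At the start of a slot, a terminal selects a letter
or blank for each outgoing edge. It feeds the corresponding codewords to the
probe that it is running. At the end of the slot, on each incoming edge, it
\emph{accepts} the first letter $w$, if any, whose codeword for that probe
satisfies
\begin{equation}
\label{eq:test}
\sum_{\text{cells}}\log\phi_e(\text{codeword symbol})\ \ge\ |w|+\tau .
\end{equation}
Blank is selected whenever no letter is prescribed below. Malformed letters are
ignored.

\textbf{A round.} In each round the leader either \emph{rests} or makes an
\emph{attempt} at a level $\lambda\in\{\gamma,2\gamma,\dots,G\}$. In an attempt
it holds the \emph{header} $(\lambda,p)$. Its note is appended to the header
once an attempt in the block has succeeded. A resting leader holds no header.
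\begin{enumerate}
\item \emph{One opening slot}, in which nothing is tested. A terminal that held
a header in the previous round of the same session keeps running its probe.
Every other terminal \emph{reloads}. It ignores its outputs, sends zeros
followed by its part of the $m$ guessed input vectors, and ends the slot in its
guessed state of the guessed probe.
\item \emph{$K$ header slots.} Holders of a header send it on all outgoing
edges. A follower holds the first header that it accepts.
\item \emph{$D$ data slots.} On each outgoing edge, a holder sends its bits of
frames $p+1,\dots,p+D\lfloor\lambda L\rfloor$ in $D$ letters of equal length. A
holder that accepts all its incoming data letters \emph{records} their contents
and is \emph{satisfied}.
\item \emph{$K$ confirmation slots.} Each terminal sends the list of terminals
that it knows to be satisfied in this round, with the notes of the followers on
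that list.
\end{enumerate}
The attempt \emph{succeeds} if the leader's final list contains all terminals.
The leader then adds $D\lfloor\lambda L\rfloor$ to its index.

\textbf{The leader's rule.} A session starts with an attempt at level $G$. A
success is followed by another attempt. A failure is followed by one round of
rest and then another attempt. After the $A$th failure at a level, the level
drops by $\gamma$. If it reaches zero, the leader rests until the session ends.

The rest rounds are what keep the terminals coordinated. The network can
destroy any instruction to reload, but the leader gives that instruction by
withholding a header, and the network is unlikely to produce one.

\subsection{Analysis}

We allow for the possibility that only some terminals, called \emph{active},
run the protocol with the key. A \emph{forgery} occurs if an active terminal
accepts a letter whose codeword was not used in that slot by an active sender
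of the edge.

Let $N$ be the increase of the index during the block. The following facts are
immediate from the construction when $T$ is large.
\begin{itemize}
\item[(F1)] $0\le N\le GT$, and one attempt adds $O(\sqrt T)$ to the index. The
first $m$ outputs of the block are ignored.
\item[(F2)] If there is no forgery, all headers, notes and frames received by
active terminals are authentic. In a successful attempt, every terminal then
holds the header and records the frames that the index passes.
\item[(F3)] If there is no forgery and two attempts succeed, the leader
receives all the followers' notes before it first uses its own, and every
follower receives the leader's note.
\end{itemize}

\begin{lemma}
\label{lem:keyed}
For all sufficiently large $T$, the following hold for every $f^T$ with memory
$m$ and all frames, notes and initial indices.
\begin{enumerate}
\item[(a)] If the inactive terminals follow fixed deterministic rules that do
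not involve the key, a forgery has probability at most $2^{-T^{1/5}}$.
\item[(b)] If all terminals are active, then with probability at least
$1-2^{-T^{1/5}}$ there is no forgery and $N\ge V_\Pi(f^T)-\delta T$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) Fix the scales, a slot, an edge, a probe and a letter $w$. Condition on the
whole key except the corresponding codeword. This determines whether the
receiver runs that probe and whether the sender uses that codeword. If the
sender does not, it also determines the receiver's bets during the slot. The
product of these bets at the codeword has mean at most one, so
\eqref{eq:test} holds with probability at most $2^{-|w|-\tau}$. A union bound
gives $T|E||\Pi|(\Lambda+1)2^{-\tau}=O(T^2)2^{-\tau}$.

(b) Modify the protocol so that a receiver tests only the codeword actually
used by the sender, and tests nothing if the two run different probes. The
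modified and true runs agree unless there is a forgery. It is therefore enough
to analyze the modified protocol. Fix $\pi\in\Pi$ attaining $V_\Pi(f^T)$, fix a
span, and condition on the run before that span.

\emph{Step 1: a reference run.} For each slot and edge, take the codeword for
$\pi$ of the letter or blank that the sender selects, whether or not it is
running $\pi$. The selection is made before any codeword of that slot is
consulted. These \emph{selected symbols} are therefore uniform and independent,
conditionally on the scale, all guesses, all copies of $\theta$, and the
codewords of earlier slots.

Define the \emph{reference run} by running $\pi$ through the entire span on the
selected symbols and the key's copies of $\theta$, from an optimal starting
condition. It is independent of the scale, and its expected reward is
$V_\pi(\text{span})$. Moreover, the guess of any round is uniform given the
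scale, the whole reference run, and the actual run before that round.

\emph{Step 2: one session.} Condition on the scale and the reference run. Let
$r_*L$ be the least total reward of the reference run in a slot of the session,
so that $r_*\le G$. We claim that the expected increase of the index in the
session is at least
\begin{equation}
\label{eq:session}
dL(r_*-5\gamma).
\end{equation}
This is trivial if $r_*<2\gamma$. Otherwise let $\lambda_*$ be the largest
level not exceeding $r_*-\gamma$.

All terminals reload at the start of a session and after a round of rest.
Consider such a reload in an attempt at level $\lambda_*$. With conditional
probability $1/\Gamma$, the guess consists of $\pi$ and the states and last $m$
inputs of the reference run at the end of the opening slot. The actual run then
coincides with the reference run until some terminal reloads again.

While they coincide, the sum in \eqref{eq:test} is at least $\beta_er_*L$ for
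every letter sent on $e$. Headers and lists have at most $\tau$ bits. Hence,
for large $T$, the right side of \eqref{eq:test} is at most
\[
b_e\lambda_*L+2\tau\le\beta_e(\lambda_*+\gamma)L\le\beta_er_*L ,
\]
and every letter is accepted. By strong connectivity, the header reaches all
terminals and all confirmations reach the leader. Thus the attempt succeeds and
nobody reloads. By induction, all remaining attempts in the session succeed.

The level can therefore drop below $\lambda_*$ only if $A$ such guesses are all
wrong. By \eqref{eq:constants} this has probability at most $\gamma/G$. If the
level does not drop below $\lambda_*$, at most $2AG/\gamma$ rounds are failures
or rests, and every other round adds at least $D(\lambda_*L-1)$ to the index.
The expected increase is thus at least $(1-\gamma/G)^2d(\lambda_*L-1)$. Since
$r_*-2\gamma<\lambda_*\le G$ and $1/L\le\gamma$, this proves
\eqref{eq:session}.

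\emph{Step 3: the random scale.} This step is the local repetition argument of
\cite{FKT}. Fix the reference run and choose a uniform time in the span. Let
$\bar r_j$ be the reward per network use in the aligned interval of length
$L_0d^j$ that contains this time. Then $\bar r_S,\dots,\bar r_0$ is a
martingale bounded by $G$, so
$\sum_{j<S}\E(\bar r_j-\bar r_{j+1})^2\le G^2$. For a session at scale $j$,
\[
(\bar r_{j+1}-r_*)^2\le
d\,\E\big[(\bar r_j-\bar r_{j+1})^2\mid\text{session}\big].
\]
By the Cauchy--Schwarz inequality, the average of $\bar r_{j+1}-r_*$ over
sessions and scales is at most $G\sqrt{d/S}\le\gamma$. With
\eqref{eq:session}, the expected increase of the index in the span, given the
past, is at least $V_\pi(\text{span})-6\gamma L_0d^S$.

\emph{Step 4: the block.} Because $V_\pi$ maximizes over starting conditions,
$V_\pi(f^T)\le\sum V_\pi(\text{span})+O(\sqrt T)$. There are $O(\sqrt T)$
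spans, each adding $O(\sqrt T)$ to the index. Azuma's inequality gives
$N\ge V_\pi(f^T)-8\gamma T$ except with probability $e^{-\Omega(\sqrt T)}$.
Adding the forgery bound $O(T^2)2^{-\tau}$ completes the proof.
\end{IEEEproof}

\section{Proof of Converse}
\label{sec:converse}

The state of an FS scheme may hold valuable information about the maps to come,
so it cannot simply be discarded at block boundaries. Instead we turn the
scheme into a probe, and let the protocol of Sec.~\ref{sec:keyed} turn the
probe into a block strategy. In this section $b$ is positive.

\subsection{From Probes to Strategies}

\begin{lemma}
\label{lem:upper}
Fix $\Pi$, $m$ and $\delta>0$. For all large $T$ and every distribution $\mu$
on $T$-blocks of maps, $\E_\mu V_\Pi\le I_T^b(\mu)+2\delta T$.
\end{lemma}
\begin{IEEEproof}
Run the protocol from index zero with empty notes. Let $U_e$ consist of the
bits of the first $GT$ frames on $e$, and set later frames to zero. By (F1),
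each value of the key gives a $T$-block strategy. Let the receiver's bet be the
average, over $\nu=0,\dots,GT$, of
\[
2^{b_e\nu}\,\mathbf 1\{\text{the first $\nu$ frames of $u$ agree with the
record}\},
\]
where unrecorded frames are read as zero. On the event in
Lemma~\ref{lem:keyed}(b), fact (F2) gives
$\log\phi_e(U_e)/b_e\ge V_\Pi-\delta T-\log(GT+1)$ for every $e$. Some key does
at least as well as the average, so
\[
J_T^b(\mu)\ge\E_\mu V_\Pi-\delta T-\log(GT+1)-GT2^{-T^{1/5}}.
\]
Now apply Lemma~\ref{lem:bets}.
\end{IEEEproof}

\subsubsection*{Proof of Lemma~\ref{lem:limits}}
By scaling, assume that $\beta$ is integral, and take $b=\beta$. Apply
Lemma~\ref{lem:strategies} to consecutive intervals of length $T$, and then
apply Lemma~\ref{lem:upper}. For fixed $k$ and $\delta$ and all large $T$,
\[
\frac1TI_T^\beta(\hat p^T[f^n])\ge\frac1kI_k^\beta(\hat p^k[f^n])
-\frac Ck-2\delta-\frac{C_k}T-o(1)\qquad(n\to\infty).
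\]
Take $\liminf_n$ on both sides, or $\limsup_n$ on both sides. Then take
$\liminf_T$, let $\delta\to0$, and take $\limsup_k$. \hfill$\blacksquare$

\subsection{Converse Lemma}

\begin{lemma}
\label{lem:fs}
Fix an FS scheme, $0<\alpha\le1/2$ and $\eta>0$. There is a probe with weights
$b$ that simulates the scheme on independent uniform symbols. Almost surely,
its total reward by time $n$ is at least
\[
n\Big[(1-2\alpha)R_n-\epsilon_n\Big(2|E|+1+\log\frac1\alpha\Big)
-\eta-o(1)\Big].
\]
\end{lemma}
\begin{IEEEproof}
To compare $\nu$ estimates with $\nu$ distinct frames of $u_e$, use the bet
\begin{equation}
\label{eq:product}
\prod_{t=1}^\nu\big[(1-\alpha)2^{b_e}\mathbf 1\{\text{the $t$th pair
agrees}\}+\alpha\big].
\end{equation}
Since $\log(1-\alpha)\ge-2\alpha$, its logarithm divided by $b_e$ is at least
$(1-2\alpha)\nu-(1+\log(1/\alpha))\nu'$ when $\nu'$ pairs disagree. For a
repetition scheme, let a cell be one repetition and apply \eqref{eq:product} to
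all released estimates. This proves the lemma in that case.

For a streaming scheme, use cells of length $k$ and include each window in its
terminal's state. Let $u_e$ consist of $k\ell$ frames. The frames that enter
the window during a cell are taken in order from $u_e$, and the rest of $u_e$
is discarded. This preserves the law of the run. The receiver's bet is the
average of \eqref{eq:product} over all triples in $\{0,\dots,k\ell\}^3$. A
triple specifies an offset in the cell's estimates, an offset in $u_e$, and the
length $\nu$. Impossible triples contribute the constant $1$.

Let $\nu_q$ be the number of frames $a$ that satisfy
\begin{equation}
\label{eq:common}
\max_ip_i((q-1)k)+\ell<a\le\min_ip_i(qk),
\end{equation}
where $p_i(t)$ is the pointer after time $t$. These frames are consecutive.
During cell $q$ they enter every sender's window and are estimated by every
receiver. So for $n=Qk$ the total reward is at least
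\begin{equation}
\label{eq:total}
(1-2\alpha)\sum_{q\le Q}\nu_q-\Big(1+\log\frac1\alpha\Big)n\epsilon_n
-3Q\log(k\ell+1).
\end{equation}

It remains to count the frames $a\le nR_n$ that satisfy \eqref{eq:common} for
no $q$. Let $q_i(a)$ be the cell in which $p_i$ reaches or passes $a$. Among
frames for which all $q_i(a)$ are equal, at most $\ell Q$ are missed. For any
other frame, strong connectivity gives an edge $(i,j)$ with $q_j(a)<q_i(a)$. At
the end of cell $q_j(a)$, frame $a$ is either in the window of $i$ or has not
yet entered it. The first case accounts for at most $K\ell Q$ frames.

In the second case the estimate is \emph{premature}: it was released before the
sender saw the frame. Whether the estimate of frame $a$ on $e$ is premature,
and its value if so, are determined by $\theta^\infty$, the other edges'
messages, and the earlier frames on $e$. Given these, a premature estimate is
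wrong with probability at least $1/2$. By the strong law for bounded martingale
differences, almost surely each edge has at most $2n\epsilon_n+o(n)$ premature
estimates among the first $nR_n\le\ell n$ frames. Therefore
\[
\sum_{q\le Q}\nu_q\ge nR_n-(K+1)\ell Q-2|E|n\epsilon_n-o(n).
\]
Substitute this in \eqref{eq:total} and take $k$ large. Passing to general $n$
changes each term by $O(k)$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:converse}}

Take the probe $\pi$ of Lemma~\ref{lem:fs} with $\alpha=\epsilon$, and let $T$
be a large multiple of its length. Given the past, its expected reward in each
$T$-block is at most $V_\pi$ of that block. By the martingale strong law and
Lemma~\ref{lem:upper}, almost surely
\[
(1-2\epsilon)R_n-\epsilon_n\Big(2|E|+1+\log\frac1\epsilon\Big)
\le\frac1TI_T^b(\hat p^T[f^n])+2\delta+\eta+o(1).
\]
Choose a run that satisfies this inequality and achieves $(R,\epsilon)$. Take
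$\liminf_n$ in the worst case and $\limsup_n$ in the best case. Then let
$T\to\infty$ and $\delta,\eta\to0$. \hfill$\blacksquare$

\section{Proof of Achievability}
\label{sec:achievability}

The union of the sets $\Pi(m,k,\beta)$ of Lemma~\ref{lem:strategies} is
countable. Enumerate it, and let $\Pi_s$ consist of its first $s$ members. The
\emph{parameters of order $s$} are $\Pi=\Pi_s$, $m=s$ and $\delta=1/s$.

\subsection{Repetition Schemes (Theorem~\ref{thm:tight})}

Let $\mathcal F^s$ repeat the protocol with parameters of order $s$, starting
each time from index zero with $GT$ fresh frames. Choose $T=T_s\ge s$ so that
Lemma~\ref{lem:keyed} applies and $G2^{-T^{1/5}}\le1/s$. Each terminal releases
the longest initial segment of these frames that it has recorded.

Suppose $s$ is at least the memory of $f^\infty$. By Lemma~\ref{lem:keyed},
(F2) and the strong law, almost surely $\epsilon_n\le1/s+o(1)$ and
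$R_n\ge\frac1n\sum_{\text{blocks}}V_{\Pi_s}-2/s-o(1)$. For fixed $k$ and large
$s$, Lemma~\ref{lem:strategies} then gives
\[
R_n\ge\frac1kI_k^b(\hat p^k[f^n])-\frac Ck-\frac{C_k}{T_s}-\frac2s-o(1).
\]
Letting $n$, $s$ and $k$ tend to infinity, in that order, proves the theorem.
\hfill$\blacksquare$

\subsection{Universal Scheme Construction}

We now remove the shared key. Put $c=3K+3$. For each large power of two $T$,
\emph{stage $T$} occupies the times $(T/2)^c<t\le T^c$. It is divided into
fewer than $T^{c-1}$ blocks of length $T$. Fix $\Pi,m,\delta$ for the stage,
and set
\[
W=T^{c+2},\qquad Z=T^{2c+2}.
\]
Three public tables will be chosen below: \emph{handshake keys}
$\kappa'_1,\dots,\kappa'_{T^2}$, \emph{data keys} $\kappa_1,\dots,\kappa_Z$,
and a \emph{tag function} $h:[Z]^2\to[Z]$.

At the start of the stage the leader privately draws a uniform number
$\omega\in[Z]$, and the followers hold no number. In each block, each terminal
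independently enters \emph{handshake mode} with probability $1/T$. Otherwise it
enters \emph{data mode} if it holds a number, and sends zeros if it does not.

\textbf{Data mode.} A terminal holding $\omega'$ runs the protocol with key
$\kappa_{\omega'}$, its actual frames and an empty note. The leader's index
starts at zero and is carried across blocks and stages. Whenever a terminal
holds a header with index $p$, it releases all frames up to $p$ that it has not
yet released. It uses the latest recorded values, or zeros if there are none.

\textbf{Handshake mode.} A terminal privately picks a uniform handshake key. It
runs the protocol with that key on dummy zero frames, from index zero. Follower
$j$ uses a fresh uniform \emph{challenge} $\xi_j\in[Z]$ as its note. If the
leader receives $\hat\xi_2,\dots,\hat\xi_K$ in its first successful attempt, it
sets its note to
\[
\big(\omega,\ h(\omega,\hat\xi_2),\dots,h(\omega,\hat\xi_K)\big).
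\]
At the end of the block, follower $j$ examines the first such note
$(\omega',t_2,\dots,t_K)$ that it received, if any. It adopts the number
$\omega'$ if $t_j=h(\omega',\xi_j)$.

Every stage will have $G\le T$, so no authentic header in stage $T$ refers to a
frame beyond $T^{c+1}$. Within the stage, later frames are treated as zero. The
\emph{environment} of a block consists of its maps and the first $T^{c+1}$
frames. Its \emph{configuration} consists of the leader's index and each
terminal's mode, held number, choice of handshake key and challenge. There are
$2^{O(T^{c+1})}$ environments and $T^{O(1)}$ configurations. By (F1), the
environment, the configuration and the tables determine the run of the block.
Call a block \emph{productive} if $V_\Pi(f^T)\ge2\delta T$.

\begin{lemma}
\label{lem:tables}
For large $T$, the tables can be chosen with the following properties.
\begin{enumerate}
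\item[(a)] For every productive block, every $\omega$ and all challenges, there
is a handshake key such that, if all terminals use it, all followers adopt
$\omega$.
\item[(b)] For every environment, all but at most $W$ numbers $\omega$ are
\emph{good}. This means that in every configuration whose data-mode terminals
all hold $\omega$, none of them suffers a forgery, and
$N\ge V_\Pi-\delta T$ if all terminals are in data mode.
\item[(c)] Fix an environment, a follower $j$, and the whole configuration
except $\xi_j$. At most $W$ values of $\xi_j$ cause $j$ to adopt a number
different from the leader's.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The tables are chosen one after another.

(a) Draw $T^2$ independent keys. Consider a productive $f^T$ and fixed notes
for all terminals. By Lemma~\ref{lem:keyed}(b), each key has probability at
least $1/2$ of giving no forgery and $N\ge\delta T$. There are $2^{O(T)}$
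choices of maps and notes, and $2^{O(T)}2^{-T^2}<1$. So we can fix the keys in
such a way that every choice is served by one of them. By (F1),
$N\ge\delta T$ requires at least two successful attempts. Given $\omega$ and
the challenges, apply this with the leader's note fixed to
$(\omega,h(\omega,\xi_2),\dots,h(\omega,\xi_K))$. By (F3), the resulting run is
the handshake run, and all followers adopt $\omega$. This holds for every $h$.

For the remaining parts we use a counting bound. Among $Z$ independent events
of probability at most $1/Z$, the probability that at least $W$ occur is at
most
\begin{equation}
\label{eq:count}
\binom ZW Z^{-W}\le\frac1{W!}<2^{-W}.
\end{equation}
For large $T$ there are fewer than $2^W$ combinations of an environment, a
configuration and a follower.

(b) Draw the data keys independently. Fix an environment, a number $\omega$,
and a configuration whose data-mode terminals hold $\omega$. Also fix the
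leader's handshake note to an arbitrary element of $[Z]^K$. The terminals
outside data mode now follow deterministic rules that do not involve
$\kappa_\omega$, so Lemma~\ref{lem:keyed} applies. The probability that the
required property fails for some configuration and some note is at most
$T^{O(1)}2^{-T^{1/5}}\le1/Z$. These failure events are independent for
different $\omega$. By \eqref{eq:count} and a union bound over environments,
suitable data keys exist. Since all possible notes were included, they work for
every $h$.

(c) Draw the entries of $h$ independently and uniformly. Fix the data listed in
(c), let $\omega$ be the leader's number, and condition on the row
$h(\omega,\cdot)$. No other row is consulted before the block ends. Thus the
pair $(\omega',t_j)$ that $j$ examines, if any, is now a fixed function of its
challenge $\xi$. A false adoption requires
\[
\omega'(\xi)\ne\omega\quad\text{and}\quad h(\omega'(\xi),\xi)=t_j(\xi).
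\]
For different $\xi$, these events concern different entries outside the
conditioned row. They are therefore independent, and each has probability at
most $1/Z$. Apply \eqref{eq:count} and a union bound.
\end{IEEEproof}

\begin{lemma}
\label{lem:stage}
Fix $\Pi,m,\delta$, and let $T$ be large. For every network sequence with
memory at most $m$, all frames, and every history before the stage, the
following holds with probability at least $1-3K/\sqrt T$. No terminal in data
mode suffers a forgery during the stage, and over every initial sequence of its
blocks the index increases by at least
\begin{equation}
\label{eq:stage}
\sum_{\text{blocks}}(V_\Pi-2\delta T)-T^{c-1/4}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
The environments, and hence the productive blocks, are fixed in advance.
Consider four events.
\begin{enumerate}
\item The number $\omega$ is not good for some block. By
Lemma~\ref{lem:tables}(b), this has probability at most $T^{c-1}W/Z=1/T$.
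\item Some follower adopts a number other than $\omega$. Challenges are fresh,
so by Lemma~\ref{lem:tables}(c) this has probability at most $K/T$.
\item There are at least $T^{3K+1}$ productive blocks, and in none of the first
$T^{3K+1}$ do all followers adopt $\omega$. Given the past and the challenges,
all terminals enter handshake mode and pick the key of
Lemma~\ref{lem:tables}(a) with probability $T^{-3K}$. So this event has
probability at most $e^{-T}$.
\item More than $T^{c-3/2}$ blocks contain a terminal in handshake mode. By
Markov's inequality, this has probability at most $K/\sqrt T$.
\end{enumerate}
These probabilities sum to at most $3K/\sqrt T$. Suppose none of the events
occurs. Then there is no forgery in data mode. In all productive blocks, with
at most $T^{3K+1}+T^{c-3/2}\le2T^{c-3/2}$ exceptions, every terminal is in data
mode and $N\ge V_\Pi-\delta T$. In an unproductive block,
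$N\ge0>V_\Pi-2\delta T$. Since $V_\Pi\le GT$, the exceptions cost at most
$2GT^{c-1/2}\le T^{c-1/4}$.
\end{IEEEproof}

\subsection{Proving Achievability (Theorem~\ref{thm:universal})}

Choose thresholds $T(1)<T(2)<\cdots$ such that, for the parameters of order $s$
and all $T\ge T(s)$, we have $G\le T$ and Lemma~\ref{lem:stage} applies. Stage
$T$ uses the largest order $s$ with $T(s)\le T$. The terminals are idle before
the first such stage. This defines the scheme.

Fix the frames and a network sequence with memory $m$. The probabilities
$3K/\sqrt T$ are summable over powers of two. By the Borel--Cantelli lemma,
almost surely the conclusion of Lemma~\ref{lem:stage} holds in all stages from
some point on. Call these stages \emph{late}.

\textbf{Error guarantee.} When the late stages begin, the index has a finite
value $p_0$ and finitely many estimates have been released. By (F2), every
later header is authentic, and every frame beyond $p_0$ that the index passes
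has been recorded correctly by all terminals. Any subsequent record of it is
also correct. Hence only finitely many estimates are wrong.

If a bound on $m$ is known, begin at a stage whose order exceeds it and for
which the remaining failure probabilities sum to at most $\eta$. With
probability at least $1-\eta$, all stages are then late and no estimate is
wrong.

\textbf{Rate guarantee.} Let $n$ lie in stage $T$, so that $n>(T/2)^c$. Every
terminal holds the header of each successful attempt in a late stage. Thus
$nR_n$ is at least the leader's index minus $p_0+GT=o(n)$.

Sum \eqref{eq:stage} over the blocks of late stages completed by time $n$. The
terms $T^{c-1/4}$ form a geometric series with sum $o(n)$. The terms
$2\delta T$ sum to $o(n)$ because $\delta\to0$. There are $o(n)$ blocks, and
they cover all but $o(n)$ times. For any fixed $k\ge m+2$ and positive rational
$\beta\ge b$, all but finitely many stages use a set containing
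$\Pi(m,k,\beta)$. Lemma~\ref{lem:strategies} therefore gives
\[
R_n\ge\frac1kI_k^\beta(\hat p^k[f^n])-\frac Ck-o(1).
\]
Take $\liminf_n$ or $\limsup_n$, let $k\to\infty$, and take the supremum over
$\beta$. \hfill$\blacksquare$

\section{Necessity of Strong Connectivity}
\label{sec:necessity}

\subsubsection*{Proof of Theorem~\ref{thm:necessity}}
There is a nonempty set $\mathcal A$ of terminals that no edge enters from
outside, and an edge $e$ whose receiver $j$ lies outside $\mathcal A$. Indeed,
if some edge joins two strong components, take a source component with an
outgoing edge. Otherwise take any edge and a component that does not contain
it. Fix a terminal $i\in\mathcal A$.

Let $B=\sum_{e'}b_{e'}$, and divide time into periods of $B+1$ uses. For a
password $w\in\{0,1\}^l$, extended periodically, define a network as follows.
Period $t\ge l$ is \emph{open} if, for each $t'\in\{t-l+1,\dots,t\}$, the first
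input of $i$ in period $t'$ was $w_{t'}$. The other $B$ uses of a period are
divided among the edges, and carry $b_{e'}$ noiseless bits on edge $e'$.
However, receivers outside $\mathcal A$ get zeros unless the period is open.
All other outputs are zero. This network has finite memory. An FS scheme that
knows $w$ delivers one frame in each period from the $l$th on.

Now run the given scheme on all these networks, with the same messages and
randomness. The behavior of the terminals in $\mathcal A$ does not depend on
$w$. Hence each period is open for at most one password. If $D_w$ is the lower
density of open periods, then $\sum_wD_w\le1$. Fix $w$ with
$\E D_w\le2^{-l}$.

Let $h_2$ be the binary entropy function, and choose $\zeta\in(0,1/2)$ with
$h_2(\zeta)<\frac\alpha2(1-h_2(\frac14))$. At most $2^{nh_2(\zeta)}$ binary
sequences of length $n$ have at most $\zeta n$ ones. If any fixed one of them
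is supplied to $j$ as its output, the estimates of $j$ are independent of the
message on $e$. The probability that some such sequence yields estimates of the
first $\lceil\alpha n/2\rceil$ frames on $e$, at most a quarter of them wrong,
is thus at most
\[
2^{\,nh_2(\zeta)-\frac{\alpha n}2(1-h_2(1/4))}.
\]
This is summable in $n$. So almost surely, worst-case achieving $(\alpha,0)$
forces $D_w\ge\zeta$. That event has probability at most $2^{-l}/\zeta$, which
is less than $\alpha$ for large $l$. \hfill$\blacksquare$

\smallskip
Private randomness cannot be removed from Theorem~\ref{thm:universal} either.
Run a deterministic scheme on a network of positive porosity, and record the
outputs of a terminal that receives messages. A sequence of constant maps can
replay these outputs. If that terminal's incoming bits are changed in every
frame, it releases the same estimates as before, and infinitely many are wrong.

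\section{Additive Noise and Shannon Capacity}
\label{sec:examples}

\subsection{An additive channel with a noisy return link}

Take two terminals with binary alphabets, and let
\[
y_{2,t}=x_{1,t}\oplus z_t,\qquad y_{1,t}=x_{2,t}\oplus\tilde z_t .
\]
Let $E$ contain both edges, with $b=(b_{12},b_{21})=(1,0)$, so that messages
travel in one direction only. By \cite[Lemma~1]{MW}, the worst-case and
best-case compressibilities of $z^\infty$ are
\[
\overline\rho=\lim_k\limsup_n\frac1k\hat H^k(z^n),\qquad
\underline\rho=\lim_k\liminf_n\frac1k\hat H^k(z^n),
\]
where $\hat H^k(z^n)$ is the entropy of $\hat p^k[z^n]$.

Call $\tilde z^\infty$ \emph{uniformly compressible} if there are $\chi>0$ and
sets $\mathcal T_k$ of at most $2^{(1-\chi)k}$ words such that
$\lim_k\liminf_n\hat p^k[\tilde z^n](\mathcal T_k)=1$. Almost every realization
of Bernoulli noise with parameter other than $1/2$ has this property.

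\begin{corollary}
If $\tilde z^\infty$ is uniformly compressible, then
$\sworst_b\ge1-\overline\rho(z^\infty)$ and
$\sbest_b\ge1-\underline\rho(z^\infty)$. Both are equalities when
$\tilde z^\infty=0$.
\end{corollary}
\begin{IEEEproof}
Take $\beta=(1,\gamma)$ with $\gamma\le\chi$ rational. Let both terminals send
uniform $k$-bit words, and use the bets
\[
\phi_{12}(u)=2^k\,\hat p^k[z^n](y_2^k\oplus u),\qquad
\phi_{21}(u)=2^{\chi k}\,\mathbf 1\{y_1^k\oplus u\in\mathcal T_k\}.
\]
When the return noise block is in $\mathcal T_k$, the forward edge attains the
minimum in $v_\psi$. Hence
$J_k^\beta\ge k-\hat H^k(z^n)-k(1-\hat p^k[\tilde z^n](\mathcal T_k))$, which
gives the inequalities.

If $\tilde z^\infty=0$, then for any strategy and fixed $U_{12},U_{21}$, the
forward output determines the forward noise block. So
$\E\iota_{12}=I(U_{12};Y_2^k\mid U_{21})\le k-\hat H^k(z^n)$. Also
$\E\iota_{12}^+\le\E\iota_{12}+2$, because $P(\iota_{12}<-t)\le2^{-t}$. This
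gives the reverse inequalities for every $\beta\ge b$.
\end{IEEEproof}

Thus one scheme attains the porosity of \cite{MW} for every forward noise
sequence, without common randomness, even when the return link flips $49\%$ of
its bits at random.

\subsection{Stationary networks}

Let $f^\infty$ be a stationary random sequence with memory $m$ whose
$k$-blocks form an ergodic process for every $k$. Every discrete memoryless
network is of this kind, including Shannon's two-way channel. For positive $b$,
let $C_b$ be its Shannon capacity in frames per use. This is the supremum of
rates of fixed-length interactive codes, designed for the known law, whose
probability of any error tends to zero.

\begin{corollary}
If $E$ is strongly connected, then $\sworst_b=\sbest_b=C_b$ almost surely.
\end{corollary}
\begin{IEEEproof}
Almost surely $\hat p^k[f^n]$ converges to the law $\mu_k$ of $f^k$, for every
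$k$. The function $J_k^b$ is a supremum of uniformly bounded linear functions,
so it is continuous. By Lemma~\ref{lem:bets}, both porosities equal the
constant $\sigma=\lim_kJ_k^b(\mu_k)/k$.

Take a code of length $k-m$, rate $R$ and error probability $\epsilon$, and fix
any randomness at its best value. Preceded by $m$ zeros, it is a $k$-block
strategy. Betting everything on the decoded messages gives
$J_k^b(\mu_k)\ge(1-\epsilon)(k-m)R$. Hence $\sigma\ge C_b$. Conversely, stop
the scheme of Theorem~\ref{thm:universal}, for known $m$, at a large time. This
gives codes of any rate below $\sigma$ with error probability at most $2\eta$,
where $\eta>0$ is arbitrary.
\end{IEEEproof}

\section{Summary}
\label{sec:summary}

Porosity extends from an additive noise sequence to an arbitrary sequence of
network maps, where it remains the finite-state capacity. For positive traffic,
finite-state schemes can be matched universally exactly when the traffic graph
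is strongly connected. The universal scheme needs no feedback link and no
common randomness, and it makes only finitely many errors.

Three limitations remain. The terminals share a clock. The input memory is
finite, so general fading-memory channels are not covered. Finally, the scheme
relies on exhaustive decoding and on tables obtained by random selection, and
no useful bound on its complexity or speed of convergence is claimed.

\appendices
\section{Proof of Lemma~\ref{lem:bets}}
\label{app:bets}

Write $g_e=\log\phi_e(U_e)$. Fix the maps and the outgoing variables of the
receiver of $e$. The receiver then has at most $|\Y|^k$ possible bets, and each
exceeds $2^t$ on at most a fraction $2^{-t}$ of $\U_e$. So
$P(g_e>t)\le|\Y|^k2^{-t}$, and integration gives $\E g_e^+\le k\log|\Y|+2$.

The function $u\mapsto|\U_e|P(u\mid O_j)$ is a bet with $g_e=\iota_e$. Hence
$I_k^\beta\le J_k^\beta$. For arbitrary bets,
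\[
\E2^{g_e-\iota_e}\le\sum_oP(o)\frac1{|\U_e|}\sum_u\phi_{e,o}(u)\le1,
\]
where $\phi_{e,o}$ is the bet selected on observation $o$. Put
$\Delta=\max_e(g_e-\iota_e)^+$. Then $\E2^\Delta\le1+|E|$, so
$\E\Delta\le\log(1+|E|)$ by Jensen's inequality. The proof is completed by
$\min_eg_e^+/\beta_e\le\min_e\iota_e^+/\beta_e+\Delta/\beta_{\min}$.
\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:strategies}}
\label{app:strategies}

Let $v_{\max}=(k\log|\Y|+2)/\beta_{\min}$. There are finitely many $k$-blocks
of maps, so the functions $v_\psi$ form a bounded subset of a
finite-dimensional space. Choose finitely many $\psi$ that approximate all of
them to within $1$ in the maximum norm. For each $f^n$, one of these has total
value at least $\lfloor n/k\rfloor(I_k^\beta(\hat p^k[f^n])-1)$ over the
aligned $k$-blocks.

Turn each chosen $\psi$ into a probe of length $k^2$. Each terminal's state is
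a constant offset in $\{0,\dots,k-1\}$. In a cell it idles for that many uses,
runs $\psi$ exactly $k-1$ times on separate symbols, and idles for the
remainder. Its bet is the product of $(1+\phi_e)/2$ over these runs. Since
$\log((1+\phi)/2)\ge(\log\phi)^+-1$, each run contributes at least
$v_\psi-1/\beta_{\min}$ to the expected reward when the offsets agree.

In each interval, choose the common offset that makes the runs coincide with
aligned $k$-blocks. At most $n/k^2+n_0+kQ$ aligned blocks are left out, and
each has value at most $v_{\max}$. Therefore
\[
\sum_{\text{intervals}}V_\Pi\ge\frac nk\Big(I_k^\beta(\hat p^k[f^n])-1
-\frac1{\beta_{\min}}-\frac{v_{\max}}k\Big)-v_{\max}(1+n_0+kQ).
\]
Since $v_{\max}/k$ is bounded independently of $k$, the lemma follows.
\hfill$\blacksquare$

\end{document}
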